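# Quantum-Mechanical Tunnelling and the Breakdown of the Derivative Expansion

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study the quantum-mechanical double well with quartic coupling $\lambda$ in the first two orders of the derivative expansion of the exact renormalization group. We prove that at second order, and for small $\lambda$, the evolution equations have no regular solution that reaches the infrared. The evolution cannot be continued beyond $k^2=1-C\lambda^\gamma$, in units in which the curvature of the barrier is $-1$, with an explicit $\gamma>0$. This holds uniformly in the ultraviolet scale for a wide class of cutoffs that do not contain the wavefunction renormalization, including the optimized, exponential and Callan–Symanzik ones. At lowest order we prove that the energy gap lies between $\lambda/16$ and $6\lambda$. In these schemes neither order can reproduce the instanton result.

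**Introduction:** The exact renormalization group [1,2] describes how the effective action changes when an infrared cutoff $k$ is lowered. In applications it must be truncated, usually through an expansion in derivatives of the field. The double well is a severe test of this expansion, because its energy gap $\Delta E$ is generated by tunnelling and is exponentially small in $1/\lambda$.

Kapoyannis and Tetradis [3] integrated the lowest order, the local potential approximation, with a sharp cutoff (see also ref. [4]). They found good accuracy for small barriers, but a gap that vanishes only linearly for $\lambda\to0$. An approximate analytical solution gave $\Delta E\simeq6\lambda$.

The natural remedy is a field-dependent wavefunction renormalization $Z$. Numerical studies [5–7] showed that it improves the gap at moderate couplings, but they did not establish the exponential law. Bonanno, Ihssen and Pawlowski [8] have recently extracted the instanton exponent numerically, to 1%, from a flow with a running field redefinition. They point out that the standard second-order equations have not been solved deep in the instanton regime, and suspect that the obstacle is the numerical precision required. To our knowledge, the behaviour of these equations for $\lambda\to0$ has remained unknown.

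In this letter we determine it for a large class of schemes, which contains those called "not spectrally adjusted" in ref. [7]. For small $\lambda$ the solution that one would like to compute does not exist. We also prove the linear law of ref. [3] and extend it to other cutoffs.

The role of the pole of the propagator in flattening the potential is known from ref. [9]. Peláez and Wschebor [10] showed that in three dimensions this pole can be reached at non-zero $k$, for cutoffs whose loop integral stays finite there. In one dimension the integral diverges, and our mechanism is a different one. Our tools are standard in the theory of parabolic equations: maximum principles [11], energy estimates, and an entropy inequality localized with a test function. Entropies for the flow of the potential in zero dimensions were considered in ref. [12].

**The problem:** We set $\hbar=1$ and consider

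$$V=-\tfrac12\phi^2+\lambda\phi^4 ,\qquad 0<\lambda\le1 .\tag{1}$$

For small $\lambda$ the true gap is proportional to $\lambda^{-1/2}\exp[-1/(3\sqrt2\lambda)]$ [13]. At second order the effective average action is

$$\Gamma_k=\int dt\left\{\tfrac12Z(\phi)\left(\frac{d\phi}{dt}\right)^2+U(\phi)\right\},\tag{2}$$

with $U=V$ and $Z=1$ at $k=\Lambda$, where $\Lambda^2>2$.

We write $s=k^2$. A dot denotes $-\partial/\partial s$, a prime $\partial/\partial\phi$, and a subscript $q$ the derivative with respect to the momentum. We normalize $k$ so that the cutoff is $R=s\,r(q^2/s)$ with $r(0)=1$, and define

$$\rho=\partial_sR,\qquad h=s+U'',\qquad P=\frac1G=Zq^2+R+U'',\qquad v=P'=h'+Z'q^2,\qquad \int_q=\int_{-\infty}^{\infty}\frac{dq}{4\pi}.$$

The flow of the two-point function at momentum $p$ [2,7] is obtained by differentiating the one-loop expression

$$\int_q\Big\{\big[U''''+Z''(q^2+p^2)\big]G(q)-\big(v+\tfrac34Z'p^2\big)^2G(q+\tfrac p2)G(q-\tfrac p2)\Big\}$$

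through the cutoff only, so that $G$ has derivative $\rho G^2$. The coefficient of $p^2$ in this expression is

$$\int_q\Big\{Z''G-\tfrac32Z'vG^2-\tfrac14v^2(GG_{qq}-G_q^2)\Big\}
=\int_q\Big\{(GZ')'+\tfrac12\big[(vG)_q\big]^2-Z'^2q^2G^2\Big\},$$

where we have integrated by parts, using $v_{qq}=2Z'$. The evolution equations are therefore

$$\dot U=-\Phi,\qquad \dot Z=(AZ')'+I-2KZ'^2,\tag{3}$$

$$\Phi=\int_q\rho G,\qquad A=\int_q\rho G^2,\qquad K=\int_q\rho q^2G^3,\qquad I=\int_q(vG)_q\,(v\rho G^2)_q .\tag{4}$$

We treat three types of scheme.

(a) *Smooth cutoffs.* The function $r\in C^2[0,\infty)$ is non-negative, non-increasing and convex, with $\alpha=-r'(0)<1$. Examples are the Callan–Symanzik cutoff $R=k^2$ and, after a rescaling of $k$, the exponential cutoffs $aq^2/(e^{q^2/k^2}-1)$ with $0<a<2$. With $x=q^2/s$, the function $\rho=r-xr'$ is non-increasing in $|q|$ and obeys $\max(0,1-x)\le\rho\le1$.

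(b) *The optimized cutoff* [14], $R=(s-q^2)\theta(s-q^2)$, for which $\alpha=1$. Here $\rho_q$ is a $\delta$-function at $|q|=k$, where $P_q$ jumps. With the usual prescription $\theta(0)=1/2$,

$$I=I_0+\frac{k}{2\pi}H'^2,\qquad H=\frac1{h+(Z-1)s}.\tag{5}$$

The term $I_0$ is given by eq. (4) with $G=1/[h+(Z-1)q^2]$ on both sides of the jump.

(c) *Proper-time flows* with a $Z$-independent cutoff and parameter $m=n+\frac12\ge1$ [7]. These are not of the form (4) in general. With $m$ absorbed in $k^2$ they read $\dot U=-\Phi$ and

$$\dot Z=(AZ')'+AZ\left[\frac{(n+1)(n+2)}6\frac{h'^2}{h^2}-\frac{n+1}2\frac{h'Z'}{hZ}-\frac38\frac{Z'^2}{Z^2}\right],\tag{6}$$

where $\Phi=c_ms^{n-1/2}Z^{-1/2}h^{-n}$ with $c_m>0$, and $A=n\Phi/h$. Here we put $P=h+Zq^2$. As a check, eqs. (3) and (4) with $R=k^2$ reproduce eq. (6) with $m=1$.

We call a solution *regular down to* $\sigma$ if the following hold for $\sigma\le s\le\Lambda^2$:

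- $U''$ and $Z$ are continuous, together with two $\phi$-derivatives and one $s$-derivative.
- $Z$ and $P$ are bounded below by positive constants, so that the propagator has no pole.
- The quantum corrections $(U''-V'')/(1+\phi^2)$ and $Z-1$ decay at large fields, in the sense that they are continuous functions of $s$ in the Sobolev space $H^2(\mathbb R)$, and continuously differentiable in $L^2(\mathbb R)$.

No bound on any of these norms is assumed. The gap is computed as $\Delta E^2=U''(0)/Z(0)$ for $k\to0$, which requires a solution down to every $\sigma>0$. Throughout, $C$ and $c$ denote positive constants that depend only on the scheme.

**The solution:** Our main result is the following.

**Theorem 1.** *For each scheme of type (a), (b) or (c) there are constants $\lambda_0$ and $C$, independent of $\Lambda$, with the following property. If $\lambda<\lambda_0$ and a solution of the second-order equations is regular down to $\sigma$, then*

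$$\sigma\ge1-C\lambda^\gamma>\tfrac12 .\tag{7}$$

*One can take $\gamma=1/3$ for type (a), $\gamma=2/9$ for type (b), and $\gamma=1/(2m+1)$ for type (c).*

In the local potential approximation one sets $Z=1$ and keeps only the first of eqs. (3). For the sharp cutoff of ref. [3] that equation is $\dot U=(4\pi k)^{-1}\log(1+U''/s)$.

**Theorem 2.** *Consider the local potential approximation with the sharp cutoff, or with a cutoff of type (a) or (b). For $0<\lambda\le1$, every even solution that is regular down to all $\sigma>0$ satisfies*

$$\Delta E\ge\frac{\lambda}{16},\qquad \Delta E+\Delta E^3\le6\lambda .\tag{8}$$

*Here $\Delta E^2$ may be any limit point of $U''(0)$ for $k\to0$.*

These statements have the following consequences:

- For small $\lambda$ the second order gives no value for the gap. The evolution cannot get appreciably past $k=1$, the scale at which the cutoff stops compensating for the curvature of the barrier.
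- Higher numerical precision cannot remove the obstruction in these schemes.
- At lowest order, no choice of cutoff within our class makes the gap exponentially small. The estimate $6\lambda$ of ref. [3] is a rigorous upper bound.
- The values of $\Delta E/\lambda$ reported in ref. [7] at $\lambda=0.01$ are $3.2$, $2.06$ and $1.61$ for the sharp, Callan–Symanzik and optimized cutoffs. They lie within the bounds (8).

Theorem 1 rests on three lemmas about regular solutions. We prove them, and Theorem 2, after the discussion.

**Lemma 1.** *$Z>1$ for all $s<\Lambda^2$.*

**Lemma 2.** *There is a bounded increasing function $\eta(Z)$ on $[1,\infty)$ such that, for $\frac12\le s\le2$,*

$$\dot\eta=J'+Q,\qquad \Theta'^2\le CQ,\qquad J^2\le C\Theta^2Q,\qquad \Phi^\nu\le C(1+\Theta^2).\tag{9}$$

*Here $\Theta$ is a positive function of $(Z,h,s)$, which is bounded on each set $h\ge{\rm const}>0$. The exponent $\nu>1$ equals $3$, $9/5$ and $1+1/n$ for types (a), (b) and (c).*

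**Lemma 3.** *For $\lambda$ below a constant independent of $\Lambda$, one has $|U''-V''|\le C\lambda^{3/4}(2+V'')$ at $s=2$.*

*Proof of Theorem 1.* It is enough to prove $1-\sigma\le C\lambda^\gamma$ for $\frac12\le\sigma<1$. For small $\lambda$ this excludes $\sigma=\frac12$, and hence all smaller $\sigma$. Define

$$M=1+\sup_\phi\int_\sigma^2\Theta^2ds,\qquad F_s=U|_{s=2}-U|_s=\int_s^2\Phi\,d\tilde s .$$

The number $M$ is finite because $h$ is bounded below. By eq. (9) and Hölder's inequality,

$$0\le F_s\le \bar F\equiv CM^{1/\nu}.\tag{10}$$

We show in three steps that $M\le C/\lambda$, and then compare $\bar F$ with the height of the barrier.

*Step 1.* Multiply the first of eqs. (9) by $\chi(\phi)^2$, where $\chi$ has compact support, and integrate over $\phi$ and over $\sigma\le s\le2$. We have $2|\chi\chi'J|\le\frac12\chi^2Q+C\chi'^2\Theta^2$, and $\eta$ is bounded. Hence

$$\iint\chi^2Q\le C\int\chi^2d\phi+CM\int\chi'^2d\phi .$$

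Take $\chi=1$ for $|\phi-\phi_0|\le L$, falling linearly to zero over a further distance $\sqrt M$. For all $\phi_0$ and $L$ we obtain

$$\int_\sigma^2ds\int_{|\phi-\phi_0|\le L}Q\,d\phi\le C(L+\sqrt M).\tag{11}$$

*Step 2.* By Lemma 3, $U''|_{s=2}\ge2$ for $|\phi|\ge\lambda^{-1/2}$. Suppose that at some $s$ we have $h<1$ throughout an interval of length $\ell$ in this region. Then $F_s''>1$ there. The average of $F_s$ at the two ends exceeds its value at the midpoint by more than $\ell^2/8$, so that $\ell^2<8\bar F$. It follows that at every $s$, and for every $\phi_0$, there is a point with $h\ge1$ within a distance

$$L=\lambda^{-1/2}+(8\bar F)^{1/2}\tag{12}$$

of $\phi_0$.

*Step 3.* At such a point $\Theta\le C$. The Cauchy–Schwarz inequality and $\Theta'^2\le CQ$ give

$$\Theta(\phi_0,s)^2\le C+CL\int_{|\phi-\phi_0|\le L}Q\,d\phi .$$

We integrate over $s$, use eq. (11), and take the supremum over $\phi_0$. This gives $M\le C+CL(L+\sqrt M)$, and so

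$$M\le CL^2\le C\lambda^{-1}+CM^{1/\nu}.$$

Since $\nu>1$, we conclude that

$$M\le C\lambda^{-1},\qquad \bar F\le C\lambda^{-1/\nu}.\tag{13}$$

*Step 4.* Let $\epsilon=1-\sigma$ and $\phi_*^2=\epsilon/(24\lambda)$. For $|\phi|\le\phi_*$ we have $V''+\sigma\le-\epsilon/2$. If $\epsilon\le C\lambda^{3/4}$, there is nothing to prove. Otherwise Lemma 3 gives $U''|_{s=2}+\sigma\le-\epsilon/4$ on this interval. Since $h>0$ at $s=\sigma$, this implies $F_\sigma''\le-\epsilon/4$. As $F_\sigma\ge0$,

$$\bar F\ge F_\sigma(0)\ge\frac{\epsilon\phi_*^2}8=\frac{\epsilon^2}{192\lambda}.$$

Comparison with eq. (13) gives $\epsilon\le C\lambda^{(\nu-1)/2\nu}$, which is eq. (7). ∎

**Discussion:** The mechanism is most transparent for the Callan–Symanzik cutoff, for which $\Phi=1/(4\sqrt{Zh})$. With $z=Z'/Z$ and $g=\Phi'/\Phi$, eq. (6) becomes

$$-\frac{\partial}{\partial s}\Big(1-\frac1Z\Big)=8(\Phi^3z)'+8\Phi^3\Big(3z^2+4zg+\frac52g^2\Big)\ \ge\ 8(\Phi^3z)'+\frac{28}3\Phi\,\Phi'^2 .\tag{14}$$

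To avoid the pole, the flow must lower a barrier of height $\sim1/\lambda$. This forces $\Phi$ to vary strongly with $\phi$. By eq. (14), any such variation increases the integral of $1-1/Z$. But $1-1/Z$ cannot exceed one, and for small $\lambda$ the two requirements are incompatible. Steps 1–3 show that the excess cannot be carried away to large fields. The local potential approximation escapes the conflict because it discards the equation for $Z$.

The breakdown is caused by the truncation. For this cutoff the exact $\Gamma_k$ describes a particle in the confining potential $V+\frac12k^2\phi^2$ with a linear source. The ground state is non-degenerate and depends analytically on the parameters, so the exact $U$ and $Z$ are smooth for all $k$.

The Sobolev condition serves to make $\lambda_0$ independent of $\Lambda$. At fixed $\Lambda$ one can run the same proof from $s=\Lambda^2$ instead of $s=2$, without Lemma 3. It then suffices that $Z\to1$ at large fields, uniformly in $s$, and the constants depend on $\Lambda$.

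We have not optimized the constants, and we give no numerical value for $\lambda_0$. Both theorems are a priori statements. We do not construct solutions or determine the profile of the singularity. Theorem 1 does not cover cutoffs with $\alpha>1$, cutoffs that contain a running $Z$ (such as the one of ref. [5]), the field redefinitions of ref. [8], or higher orders of the expansion. It shows that some such departure is necessary if the derivative expansion is to describe the limit $\lambda\to0$.

**The entropy inequality:** We now prove Lemmas 1 and 2. For types (a) and (b) we write $y=Z-\alpha$ and $N=\rho G^2$.

*Proof of Lemma 1.* The equation for $Z$ has the form $\dot Z=AZ''+Bh'^2+DZ'$, with $A>0$ and $D$ continuous. For type (a), $B=\int_qG_qN_q$ is positive if $Z>\alpha$, because $G$ and $N$ then decrease with $|q|$. For type (b),

$$B=8y^2\int_q\rho q^2G^5+\frac k{2\pi}(1+2y)H^4$$

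is positive if $Z>\frac12$. For type (c), $B>0$ always.

Take $\delta>0$ small and suppose that $Z+\delta(1+\Lambda^2-s)$ reaches the value 1. Since $Z\to1$ at large fields, uniformly in $s$, there is a first point at which this happens. There $Z'=0$, $Z''\ge0$ and $\dot Z\le-\delta$, which contradicts the equation. Hence $Z\ge1$.

If $Z=1$ at a point with $s<\Lambda^2$, the strong maximum principle [11] gives $Z\equiv1$ at all larger $s$. Then $h'\equiv0$ there, which contradicts the behaviour of $U''$ at large fields. ∎

For types (a) and (b), $P$ lies between $h+yq^2$ and $C(h+yq^2)$ on the support of $\rho$. For each fixed $i\ge1$ this implies

$$c\,h^{2-i}A\le\int_q\rho G^i\le C\,h^{2-i}A .\tag{15}$$

Indeed, $\rho$ is a positive superposition of step functions $\theta(\kappa-|q|)$, and the integrals $\int_0^x(1+t^2)^{-i}dt$ for different $i$ are comparable uniformly in $x$. We also have

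$$\Phi\le C(yh)^{-1/2},\qquad A\le Cy^{-1/2}h^{-3/2},\qquad A\ge cy^{-1/2}h^{-3/2}\quad\text{if }h\le y,\ s\ge\tfrac12 .\tag{16}$$

The last bound comes from the range $q^2\le h/(4y)$, in which $\rho\ge\frac12$.

*Proof of Lemma 2.* We take $\eta=\int_1^Z\psi$, with $\psi$ positive and integrable, and $J=\psi AZ'$. For types (a) and (b), eq. (3) gives $\dot\eta=J'+Q$ with

$$\frac Q\psi=I-2KZ'^2-\frac{d\log\psi}{dZ}AZ'^2 .\tag{17}$$

*Type (a).* All integrands are even, and we state pointwise relations for $q>0$. We have $2yq\le P_q\le2Zq$ and $|N_q|\ge2NGP_q\ge4yqNG$. An integration by parts gives $\int_q|qN_q|=A$. In terms of the positive measure $d\mu=G_qN_q\,dq/4\pi$, it follows that

$$K\le\frac A{4y},\qquad \int P^2d\mu\le2ZA,\qquad \int d\mu\ge y\int_q|q(\rho G^4)_q|=y\int_q\rho G^4\ge\frac{cyA}{h^2}.\tag{18}$$

For the third relation we used $|(\rho G^4)_q|\le2G^2|N_q|$ and eq. (15).

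Let $\Delta=s-R$, so that $0\le\Delta\le\alpha q^2$ and $0\le\Delta_q\le2\alpha q$. With $z=Z'/Z$ and $b=h'-zh$ we have $v=b+z(P+\Delta)$. Therefore

$$(vG)_q=G_q(b+zf_1),\qquad (vN)_q=N_q(b+zf_2),$$

$$f_1=\Delta-\frac{\Delta_qP}{P_q},\qquad f_2=P+\Delta-\frac{2ZqN}{|N_q|}.$$

The bounds on $P_q$ and $N_q$ give $|f_2-f_1|\le ZP/y$. They also give $|f|\le CP$ for $f=(f_1+f_2)/2$. Completing the square and using eq. (18), we find

$$I-2KZ'^2=\int\Big[(b+zf)^2-\frac{z^2}4(f_2-f_1)^2\Big]d\mu-2KZ'^2\ \ge\ \int(b+zf)^2d\mu-\frac Z{y^2}AZ'^2 .\tag{19}$$

We choose $\psi=y^{-2}e^{\alpha/y}$, for which $-d\log\psi/dZ=Z/y^2+1/y$. Then

$$\frac Q\psi\ge\int(b+zf)^2d\mu+\frac{AZ'^2}y .$$

Since $b^2\le2(b+zf)^2+Cz^2P^2$, eq. (18) yields

$$\Theta_1^2\Big(z^2+\frac{b^2}{h^2}\Big)\le CQ,\qquad \Theta_1^2\equiv y\psi A .\tag{20}$$

We have $|A'|\le2\int_qN|v|G\le CA(|z|+|b|/h)$, and so $|\Theta_1'|\le C\Theta_1(|z|+|b|/h)$. Moreover, $|J|\le C\Theta_1^2|z|$. Thus eq. (20) gives the first two inequalities of eq. (9), with $\Theta=\Theta_1$.

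As $y\ge1-\alpha$, the quantity $\Theta^2$ is comparable to $A/y$. By eq. (16), $\Phi^3\le C\Theta^2$ for $h\le y$, while $\Phi\le C$ for $h\ge y$. Finally, $\Theta^2\le Ch^{-3/2}$.

*Type (b).* Now $y=Z-1$, which is positive by Lemma 1. The calculation above applies to $I_0$, with $\Delta=0$, with $Z$ replaced by $y$, and with $z=Z'/y$. The measure $\mu$ has atoms at $|q|=k$, on which $f_2=P$. We have $f_1=0$ and $0\le f_2\le P$, so that

$$\int f_2^2\,d\mu\le\int Pf_2\,d\mu=2yA-4y^2K .$$

Together with $K\le A/(4y)$, this sharpens eq. (19) to

$$I_0-2KZ'^2\ge\int(b+zf)^2d\mu-\frac{3AZ'^2}{4y}.$$

Because $3/4<1$, we can choose a weight that is integrable at $y=0$, namely $\psi=y^{-4/5}Z^{-6/5}$. Eqs. (5) and (17) give

$$\frac Q\psi\ge\int(b+zf)^2d\mu+\frac{AZ'^2}{20y}+\frac k{2\pi}H'^2 .\tag{21}$$

Eq. (20) and the bounds on $\Theta_1'$ and $J$ follow as before.

Put $\Theta_2=H/Z$ and $\Theta^2=\Theta_1^2+\Theta_2^2$. Since $\psi\ge Z^{-2}$ and $A\ge kH^2/2\pi$, eq. (21) implies

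$$\Theta_2'^2\le\frac{2H'^2}{Z^2}+\frac{2H^2Z'^2}{Z^4}\le CQ .$$

Hence $\Theta'^2\le CQ$. Also $\Theta\le C/h$ and $\Phi\le C/h$. For the last inequality of eq. (9) we use eq. (16) and distinguish four cases:

- For $h\ge1$ we have $\Phi\le C$.
- For $y\le h\le1$ we have $\Phi\le C\Theta_2$.
- For $h\le1\le y$ we have $\Theta_1^2\ge c(yh)^{-3/2}\ge c\Phi^3$.
- For $h\le y\le1$ we have $\Theta_1^2\ge cy^{-3/10}h^{-3/2}\ge c(yh)^{-9/10}\ge c\Phi^{9/5}$.

*Type (c).* Take $\psi=Z^{-1-1/(2n)}$, $\Theta^2=Z\psi A$ and $z=Z'/Z$. Then $J=\Theta^2z$, and eq. (6) gives

$$Q=\Theta^2\left[\frac{(n+1)(n+2)}6\frac{h'^2}{h^2}-\frac{n+1}2\,\frac{h'}{h}z+\Big(\frac58+\frac1{2n}\Big)z^2\right].$$

The quadratic form is positive definite, because $\frac14(n+1)^2<\frac5{12}(n+1)(n+2)$. Up to a factor that depends only on $s$, $\Theta^2$ equals $(Z^{-1/2}h^{-n})^{1+1/n}$, and so is comparable to $\Phi^{1+1/n}$. All the claims follow. ∎

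**The ultraviolet regime:** We prove Lemma 3 with an energy estimate for $s\ge2$. Let

$$h_0=s+V''=s-1+12\lambda\phi^2,\qquad X=(\xi,\zeta)=\Big(\frac h{h_0}-1,\;Z-1\Big).$$

We have $h_0\ge s/2$ and $(h_0'/h_0)^2+h_0''/h_0\le C\lambda/h_0$. Assume for the moment that $|X|\le\delta\le\frac12$, so that $h\ge s/4$ and $1\le Z\le\frac32$.

The equations for $h$ and $Z$ have the form

$$\frac{\dot h+1}{h}=-\frac{\Phi''}{h}=A\frac{h''}h+a_0Z''+\mathcal Q_1,\qquad \dot Z=AZ''+\mathcal Q_2 ,$$

where $\mathcal Q_{1,2}$ are quadratic forms in $(h'/h,Z')$. In this region $A\le Ch^{-3/2}$. All coefficients, including $A$ itself, are bounded by $CA$, and so are their derivatives $h\partial_h$ and $\partial_Z$.

For type (c) these bounds are explicit. For types (a) and (b), the factors $hG$, $q^2G$ and $P_q/q$ are bounded on the support of $\rho$. Each coefficient and each such derivative is then bounded by a multiple of $\Phi/h+A+\int_q|q\rho_q|G^2$. This is at most $CA$, by eq. (15) and $\int_q|qN_q|=A$.

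Since $\dot\xi=(\dot h+1+\xi)/h_0$, we obtain

$$\dot X=\begin{pmatrix}\xi/h_0\\0\end{pmatrix}+A\begin{pmatrix}1&e\\0&1\end{pmatrix}X''+S+A\,\mathcal R .\tag{22}$$

Here $S(\phi,s)$ is the value of the right-hand side for $X\equiv0$, and

$$|e|\le C,\qquad |\mathcal R|\le C(|X|+|X'|+|X'|^2),\qquad |A'|\le CA(1+|X'|),\qquad A\le Cs^{-3/2}.$$

The source obeys $|S|+|S'|\le C\lambda h_0^{-5/2}$, so that $\|S\|_{H^1}\le C\lambda^{3/4}s^{-9/4}$.

Let $\mathcal E=\|\xi\|_{H^1}^2+\omega\|\zeta\|_{H^1}^2$, with a constant $\omega\ge1+\sup e^2$. We multiply eq. (22) by $(\xi-\xi'',\,\omega(\zeta-\zeta''))$ and integrate over $\phi$. After an integration by parts, the first term contributes at most $(1/s+Cs^{-3/2})\mathcal E$. The part quadratic in $X''$ is at most $-\frac12\int A|X''|^2$. Young's inequality for the remaining terms gives

$$\tfrac12\dot{\mathcal E}\le\Big(\frac1s+Cs^{-3/2}\Big)\mathcal E+C\lambda^{3/4}s^{-9/4}\sqrt{\mathcal E}-\frac14\int A|X''|^2+C\int A|X'|^4 .\tag{23}$$

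For the last term we use

$$\int A|X'|^4=-\int X\cdot\big(A|X'|^2X'\big)'\le C\delta\int A\big(|X'|^4+|X''|^2+|X'|^2\big).$$

For a sufficiently small fixed $\delta$, it is therefore absorbed by the third term of eq. (23) and by $Cs^{-3/2}\mathcal E$. The quantity $Y=s\sqrt{\mathcal E}$ then obeys

$$\dot Y\le Cs^{-3/2}Y+C\lambda^{3/4}s^{-5/4},\qquad Y(\Lambda^2)=0 .$$

Both powers of $s$ are integrable at infinity, and Gronwall's inequality gives $Y\le C\lambda^{3/4}$ independently of $\Lambda$. Since $|X|\le C\sqrt{\mathcal E}$, for small $\lambda$ we have $|X|\le\delta/2$. By continuity, the assumption $|X|\le\delta$ then holds all the way to $s=2$. There $|\xi|\le C\lambda^{3/4}$, which is Lemma 3. ∎

**The lowest order:** Finally, we prove Theorem 2. The slope $j=U'$ is odd and satisfies

$$\dot j=A_s(j')\,j'',\qquad A_s(w)=\dot T_s(w),\qquad T_s(w)=\int_q\frac1{q^2+R+w},\qquad w>-s .\tag{24}$$

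For the sharp cutoff the integral runs over $|q|>k$ with $R=0$, and $A_s=1/[4\pi k(s+w)]$.

In all cases $A_s>0$, and $(s+w)A_s(w)$ is non-increasing in $w$. For the sharp and optimized cutoffs this is explicit. For type (a), $P$ is convex in $q$, so that $qP_q\ge P-h$. Then

$$A=\int_q|qN_q|\ge2A-2h\int_q\rho G^3,$$

which is the statement $\partial_h(hA)\le0$.

We use the following comparison principle on an interval $0\le\phi\le L$. Suppose that $\dot j_-\le A_s(j_-')j_-''$ wherever $j_-'>-s$, and that $j\ge j_-$ initially and at both ends. Then $j\ge j_-$ at all later scales. Indeed, at a first zero of $j-j_-+\delta(1+\Lambda^2-s)$ we would have $j'=j_-'$ and $j''\ge j_-''$, and hence $\dot j\ge\dot j_-$, which is impossible. The same holds with all inequalities reversed.

*Lower bound.* For $\lambda_-<\lambda$, the function $-\phi+4\lambda_-\phi^3$ is a subsolution and lies below $j$ at large $\phi$. Letting $\lambda_-\to\lambda$, we get $j\ge V'$ for $\phi\ge0$. In particular, $j(L)\ge L/3$ at $L^2=1/(3\lambda)$.

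Let $\kappa=\lambda/8$. Since $q^2+R\ge s$,

$$\int_0^{\kappa^2}A_s(\kappa^2)\,ds=T_0(\kappa^2)-T_{\kappa^2}(\kappa^2)\ge\int_0^\kappa\frac{dq}{2\pi}\Big(\frac1{q^2+\kappa^2}-\frac1{2\kappa^2}\Big)=\frac{\pi-2}{\pi\lambda}>L^2 .$$

We can therefore choose a function $\beta(s)$ that grows from $-\frac54\kappa^2$ at $s=\kappa^2$ to $\frac14\kappa^2$ at $s=0$, with

$$0\le\dot\beta\le\frac{3\kappa^2}{2L^2}A_s(\kappa^2).$$

Set $j_-=\beta\phi+\kappa^2\phi^3/(4L^2)$. On $[0,L]$ we have $j_-'\le\kappa^2$, and $A_s$ is decreasing, so $j_-$ is a subsolution. At $s=\kappa^2$ we have $j_-\le-\kappa^2\phi\le j$, because $U''>-s$. At the right end, $j_-\le\kappa^2L/2\le L/3$. Hence $j\ge j_-$, and so $U''(0)\ge\beta(s)$. For $s\to0$ this gives $\Delta E\ge\kappa/2=\lambda/16$.

*Upper bound.* For $\lambda_+>\lambda$, define $u(\phi,s)>-s$ by

$$\phi^2=W(u,s)\equiv\frac{1+u}{4\lambda_+}-6T_s(u),\tag{25}$$

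and set $j_+=\phi u$. This is possible because $W$ increases from $-\infty$ to $\infty$ with $u$. For the sharp cutoff, eq. (25) is the approximate solution of ref. [3] with $\Lambda\to\infty$. We show that it is a supersolution of the full equation.

For $\phi\ge0$ we have $u'=2\phi/W_u\ge0$. With $\tau=2W/W_u\ge0$,

$$j_+'=u+\tau,\qquad j_+''=u'\Big(3-\tau\frac{W_{uu}}{W_u}\Big),\qquad \dot j_+=3A_s(u)\,u' .$$

The integrand of $T_s(u)$ is at most $1/(s+u)$, so that $0\le-W_{uu}/W_u\le2/(s+u)$. The monotonicity of $(s+w)A_s(w)$ then gives

$$A_s(j_+')\,j_+''\le A_s(u)\,u'\;\frac{3+2\tau/(s+u)}{1+\tau/(s+u)}\le\dot j_+ .$$

As $u\ge-1+4\lambda_+\phi^2$, we have $j_+\ge j$ initially and at large $\phi$, and hence everywhere. Thus $U''(0)\le u(0,s)$. When $u(0,s)>0$, eq. (25) and $T_s(u)\le1/(4\sqrt u)$ give $\sqrt u\,(1+u)\le6\lambda_+$. Letting $s\to0$ and $\lambda_+\to\lambda$ completes the proof of eq. (8). ∎
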